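\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}\newcommand{\Lef}{\mathbb L}
\newcommand{\D}{\mathscr D}\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}\newcommand{\one}{\mathbf 1}
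\newcommand{\mm}{\mathfrak m}\newcommand{\eps}{\epsilon}
\newcommand{\Zm}{Z^{\mathrm{mot}}}\newcommand{\Zt}{Z^{\mathrm{top}}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\val}{val}

\title[Strong monodromy for discriminant towers]{The Strong Monodromy Conjecture for\\ Discriminant Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the multivariable Strong Monodromy Conjecture, with multiplicities and in every dimension, for tuples whose zero set is a tower of monic polynomials closed under taking discriminants. The result covers the topological zeta function, the non-equivariant motivic zeta function, and Igusa's zeta functions over every $p$-adic field. Every polynomial $f$ is completed to such a tower by the product $\Delta$ of its iterated discriminants. It follows that, for arbitrary $f$, any Bernstein--Sato equation for $f^s$ which extends to $f^s\Delta^\lambda$ bounds all the poles of the zeta functions of $f$, together with their orders. We do not prove the conjecture for arbitrary $f$, which is the same assertion with $\Delta=1$.
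\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bernstein--Sato polynomial}

The Bernstein--Sato polynomial $b_f(s)$ of a nonconstant polynomial $f$ is the monic generator of the ideal of all $b(s)$ with $b(s)f^s\in\D[s]f^{s+1}$. Integration by parts shows that it governs the poles of the integral of $|f|^s$ over $\R$ or $\C$. The Strong Monodromy Conjecture of Igusa and Denef--Loeser predicts that it also governs the $p$-adic, topological and motivic zeta functions. In its sharpest form, the conjecture says that a pole of order $k$ gives a root of $b_f$ of multiplicity at least $k$. See \cite{Denef,DL92,DL98,Veys}.

\subsection{The multivariable problem}

Let $X=\A^n_\C$, let $F=(f_1,\dots,f_r)$ be a tuple of nonzero polynomials, and put $h=f_1\cdots f_r$. For $x\in X$ and $0\ne a\in\N^r$, set
\[
B^a_{F,x}=\{b\in\C[s_1,\dots,s_r]: b(s)F^s\in\D_{X,x}[s]F^{s+a}\},\qquad B_F^a=\bigcap_xB^a_{F,x}.
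\]
Here $\D_{X,x}$ is the ring of germs of holomorphic differential operators. We omit $a$ when it equals $\one=(1,\dots,1)$. Budur \cite[Conjecture 1.17]{Budur} conjectured that the polar locus of the multivariable topological zeta function lies in the zero locus of this ideal. The following terminology also keeps track of pole orders. The zeta functions are recalled in Section~\ref{sec:prelim}.

\begin{definition}
Let $b\in\C[s_1,\dots,s_r]$. We say that $b$ \emph{clears} a topological zeta function $Z$ if $bZ$ is a polynomial. It \emph{clears} a motivic zeta function $Z$ if there are pairs $(N_j,\nu_j)\in(\N^r\setminus0)\times\Z_{>0}$ such that
\[
\prod_j(N_j\cdot s+\nu_j)\ \text{ divides } b
\quad\text{and}\quad
Z\prod_j\bigl(1-\Lef^{-\nu_j}T^{N_j}\bigr)\ \text{ is a polynomial in }T.
\]
For a $p$-adic zeta function we use the same definition with $\Lef=q$ and $T_i=q^{-s_i}$, and we allow Laurent polynomials.
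\end{definition}

The conjecture with multiplicities asserts that every element of the Bernstein--Sato ideal clears the zeta functions of $F$.

\subsection{Previous results}

Loeser \cite{Loeser88} treated a single plane curve. Tan \cite{Tan} proved Budur's conjecture for tuples of plane curves, along with its non-equivariant motivic version and the case of poles of order $n$ in dimension $n$. His inclusions are set-theoretic, and he lists multiplicities and higher dimensions among the remaining questions.

In higher dimension, the conjecture is known for Newton nondegenerate polynomials under nonresonance conditions \cite{Loeser90}, for hyperplane arrangements \cite{DY}, and for certain homogeneous polynomials in three variables \cite{BV}. Esterov \cite{Esterov} proved that poles of order at least $n-1$ are roots.

The closest work is that of Budur--Shi--Zuo \cite{BSZ}. They show that each boundary divisor of the log canonical modification of $f$ gives a root of $b_f$. These roots lie in $[-1,0)$. They need not account for all poles, because the singular points of the modification can contribute others.

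\subsection{Main results}

\begin{definition}\label{def:tower}
A \emph{discriminant tower} over a field $k\subseteq\C$ is a sequence $h_1,\dots,h_n$ with the following properties. Each $h_j\in k[x_1,\dots,x_j]$ is monic in $x_j$, possibly equal to $1$. Its roots in $x_j$ are distinct over every point of $\C^{j-1}$ at which $h_1\cdots h_{j-1}\ne0$.

A tuple $F$ over $k$ is of \emph{tower type} if, in some linear coordinates, $h$ has the same zero set as $h_1\cdots h_n$ for a discriminant tower over $k$.
\end{definition}

The entries of $F$ may be nonreduced and may have common factors, and $r=1$ is allowed. In statements about a $p$-adic field $K$ we fix an embedding $K\subset\C$.

\begin{maintheorem}\label{thm:A}
Let $F$ be a tuple of tower type in any number of variables.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $h(x)=0$, every $b\in B_{F,x}$ clears $\Zm_{F,x}$ and $\Zt_{F,x}$.
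\item If $F$ is of tower type over a $p$-adic field $K$, every $b\in B_F$ clears $Z^K_F(\Phi,\chi)$, for all test functions $\Phi$ and characters $\chi$. There is no condition on $p$.
\end{enumerate}
\end{maintheorem}

The singularities of $h_n$ are unrestricted. Indeed, start with any tuple $f=(f_1,\dots,f_r)$. After a linear change of coordinates, a reduced equation $h_n$ of $f_1\cdots f_r$ is monic in $x_n$. Let $h_{n-1}$ be a reduced equation of its discriminant, made monic in $x_{n-1}$ by a linear change of $x_1,\dots,x_{n-1}$, and continue downwards. Put
\[
\Delta=h_1\cdots h_{n-1}.
\]
Then $(f,\Delta)$ is of tower type. In particular, every nonconstant polynomial divides an explicit polynomial in the same variables which satisfies the conjecture with multiplicities. We also obtain a statement about the zeta functions of $f$ itself.

\begin{maintheorem}\label{thm:B}
Let $f$ be an arbitrary tuple of nonzero polynomials, and let $\Delta$ be as above. Suppose that
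\begin{equation}\label{eq:twisted}
b(s,\lambda)\,f^s\Delta^\lambda=P(s,\lambda)\,f^{s+\one}\Delta^\lambda,
\qquad P\in\D_{X,x}[s,\lambda],
\end{equation}
at a zero $x$ of $f_1\cdots f_r$. Then $b(s,0)$ clears $\Zt_{f,x}$. It clears $\Zm_{f,x}$ once the classes $\Lef^j-1$, $j\ge1$, are inverted. If $f$ and its tower are defined over a $p$-adic field $K$ and $b$ satisfies such an equation at every point, then $b(s,0)$ clears every $Z^K_f(\Phi,\chi)$.
\end{maintheorem}

Equations \eqref{eq:twisted} with $b(s,0)\neq0$ always exist. By \cite{Sabbah,Gyoja}, one may take for $b$ a product of linear forms with positive constant terms. For a single polynomial, there is also a formulation with ordinary Bernstein--Sato polynomials.

\begin{corollary}\label{cor:limit}
Let $f$ be any nonconstant polynomial and let $s_0$ be a pole of order $k$ of $\Zt_{f,x}$. As $m\to\infty$, at least $k$ roots of $b_{f^m\Delta,x}(s/m)$, counted with multiplicity, lie within $O(1/m)$ of $s_0$.
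\end{corollary}

\subsection{Outline of the proofs}

We split the polynomials $h_j$ one at a time and separate their roots by a single explicit blow-up. This produces a toroidal variety $Y$, projective over $X$ and Galois over $X\setminus(h=0)$. The use of discriminants goes back to Jung, and the construction by families of pointed curves follows Abramovich--de Jong \cite{AdJ} and Bogomolov--Pantev \cite{BP}. The point needed here is that, for a tower, the log canonical bundle of $Y$ stays ample at every step.

To an affine hyperplane $H$ we attach a depth $c_H$, the largest dimension of a cone of $Y$ all of whose rays define $H$. We then prove
\[
\text{pole order along }H\ \le\ c_H\ \le\ \text{order of vanishing of }b\text{ along }H .
\]
The first inequality uses the toroidal structure. The second uses ampleness. Its proof extends the method of \cite{BSZ}, which combines a vanishing theorem with an Archimedean pairing, from divisors to strata of any codimension and from one function to tuples.

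\subsection*{Organization of the paper}

Section~\ref{sec:prelim} defines toroidal models and depth. Section~\ref{sec:model} constructs the model of a tower. Section~\ref{sec:residue} proves the bound on the Bernstein--Sato ideal. Sections~\ref{sec:motivic} and~\ref{sec:padic} bound the motivic and $p$-adic poles. Section~\ref{sec:main} deduces the main results, and Section~\ref{sec:summary} discusses what remains open.

\section{Preliminaries and polar hyperplanes}\label{sec:prelim}

Throughout, $U=X\setminus(h=0)$ and $\omega=dx_1\wedge\dots\wedge dx_n$.

\subsection{Zeta functions}

Let $\rho$ be a log resolution of $(h=0)$ which is an isomorphism over $U$. For each component $E_j$ of the total transform, put $N_j=(\ord_{E_j}f_i)_i$ and $\nu_j=1+\ord_{E_j}\rho^*\omega$. Let $E_I^\circ$ be the usual open strata and let $\M=K_0(\mathrm{Var}_\C)[\Lef^{-1}]$. For $h(x)=0$,
\begin{align}
\Zm_{F,x}&=\Lef^{-n}\sum_{I}[E_I^\circ\cap\rho^{-1}(x)]\prod_{j\in I}\frac{(\Lef-1)\Lef^{-\nu_j}T^{N_j}}{1-\Lef^{-\nu_j}T^{N_j}}\in\M[\![T_1,\dots,T_r]\!],\label{eq:mot}\\
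\Zt_{F,x}&=\sum_I\chi\bigl(E_I^\circ\cap\rho^{-1}(x)\bigr)\prod_{j\in I}\frac1{N_j\cdot s+\nu_j}.\label{eq:top}
\end{align}
Suppose that $F$ is defined over a finite extension $K$ of $\Q_p$ whose residue field has $q$ elements. For a locally constant function $\Phi$ of compact support and characters $\chi_i$ of $\OO_K^\times$, put
\[
Z_F^K(\Phi,\chi)=\int_{U(K)}\Phi\prod_i\chi_i(\operatorname{ac}f_i)|f_i|^{s_i}\,|\omega|.
\]

\subsection{Toroidal models and depth}

We use the terminology of \cite{KKMS}. Varieties in this subsection may be disconnected.

\begin{definition}
A \emph{toroidal model} of $U$ is a projective morphism $\pi:Y\to X$, with a finite group $G$ acting on $Y$ over $X$, such that:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $\widetilde U=\pi^{-1}(U)$ is dense in $Y$ and is a $G$-torsor over $U$;
\item $\widetilde U\subset Y$ is a toroidal embedding without self-intersection, with boundary $B$;
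\item the line bundle $A=\det\Omega^1_Y(\log B)=\OO(K_Y+B)$ is ample.
\end{enumerate}
It is \emph{triangular} if in addition:
\begin{enumerate}[label=\textup{(T\arabic*)},start=4]
\item $\Omega_Y^1(\log B)$ has a $G$-stable complete flag of subbundles, and the stabilizer of any scheme point of $Y$ preserves each component of $B$ through that point.
\end{enumerate}
For a model defined over $k\subseteq\C$, these conditions are imposed over $\C$.
\end{definition}

Each stratum $Z^\circ$ of $Y$, with closure $Z$, has a cone $\sigma_Z$ of dimension $\operatorname{codim}Z$. Near $Z^\circ$, a function invertible on $\widetilde U$ is a monomial times a unit, and so defines a linear function on $\sigma_Z$. The $f_i$ give $N:\sigma_Z\to\R^r_{\geq0}$. The quotient of $\pi^*\omega$ by a generator of $A$ gives $\nu:\sigma_Z\to\R$. At a primitive lattice point $v$, these are the numerical data of the corresponding divisor. In particular $N(v)\ne0$ and $\nu(v)>0$.

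We write a hyperplane as $H=(L_H=0)$, where $L_H=N_H\cdot s+\nu_H$ and $(N_H,\nu_H)\in(\N^r\setminus0)\times\Z_{>0}$ is primitive. Put $q_H=\Lef^{-\nu_H}T^{N_H}$. A vector $v$ \emph{defines} $H$ if $(N(v),\nu(v))$ is a positive multiple of $(N_H,\nu_H)$. An \emph{$H$-cone} is a cone all of whose rays define $H$.

\begin{definition}
The \emph{depth} $c_H(x)$ is the largest dimension of an $H$-cone $\sigma_Z$ with $x\in\pi(Z)$. We put $c_H=\max_xc_H(x)$.
\end{definition}

Only finitely many hyperplanes have positive depth.

\subsection{Sums over cones}

The cones of $Y$ need not be simplicial. We handle this with a choice of triangulation that is familiar from the study of Newton polyhedra \cite{DS}.

\begin{lemma}\label{lem:cone}
Let $\sigma$ be a strictly convex rational cone for a lattice $\Lambda$. Let $(N,\nu):\Lambda\to\Z^r\times\Z$ be linear, with $N\ge0$ and $\nu>0$ on $\sigma\setminus0$. Let $\zeta$ be a character of $\Lambda$ of finite order. Fix $H$, and let $c$ be the largest dimension of a face of $\sigma$ which is an $H$-cone. Consider the sum
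\[
\sum_v\zeta(v)\Lef^{-\nu(v)}T^{N(v)}
\]
over the lattice points of $\sigma$, or of its interior. It is a finite sum of fractions with numerators in $\Z[\zeta(\Lambda)][\Lef^{\pm1},T]$ and denominators $\prod_i(1-\Lef^{-\nu(v_i)}T^{N(v_i)})$. In each denominator the $v_i$ lie on rays of $\sigma$, and at most $c$ of them define $H$.
\end{lemma}

\begin{proof}
Order the rays so that those not defining $H$ come first. Triangulate each face recursively, by joining its first ray to the triangulations of the facets that do not contain this ray.

We show by induction on the face that each simplex has at most $c$ rays defining $H$. If the face is an $H$-cone, its dimension is at most $c$. Otherwise its first ray does not define $H$, and the claim follows from the claim for the facets.

On the relative interior of each simplex, choose generators $v_i\in\ker\zeta$ of the rays and sum the geometric series.
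\end{proof}

\section{The toroidal model of a tower}\label{sec:model}

\begin{lemma}\label{lem:compare}
Let $W$ be a toroidal embedding. Let $\delta,\delta'$ be regular near $w\in W$, and suppose that $\delta$, $\delta'$ and $\delta-\delta'$ are invertible off the boundary. Then one of $\delta,\delta'$ divides the other in $\OO_{W,w}$.
\end{lemma}

\begin{proof}
We may take $w$ closed and work in the completion, which is a complete monoid ring. The three functions are units times monomials $t^m,t^{m'},t^{m''}$. Suppose that neither of $t^m,t^{m'}$ divides the other. Then both occur in the expansion of $\delta-\delta'$, so $t^{m''}$ divides both. But $t^{m''}$ also occurs in this expansion, so it is divisible by one of them. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:model}
The complement of a discriminant tower over $k$ has a triangular toroidal model defined over $k$.
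\end{theorem}

\begin{proof}
We argue by induction on $n$, starting from a point. The constructions below are defined over $k$, and we check their properties over $\C$. We also prove:
\begin{itemize}
\item[$(*)$] at each point of $Y$, the group of monomials modulo units is spanned over $\Q$ by global units of $\widetilde U$.
\end{itemize}
By $(*)$, distinct local branches of $B$ give distinct valuations. This excludes self-intersection.

Let $(Y',G')$ be the model for the complement $U'\subset\A^{n-1}$ of $h_1\cdots h_{n-1}$. Write $y=x_n$ and $d=\deg_yh_n$. If $d=0$, take $Y=Y'\times\A^1$. Assume $d\ge1$.

\smallskip\noindent\emph{Step 1: splitting $h_n$.}
The scheme $(h_n=0)$ is finite \'etale over $U'$. Choose a finite \'etale Galois cover $V\to U'$, with group $G$, which dominates $\widetilde U'$ and splits $h_n$. Let $W$ be the normalization of $Y'$ in $V$.

The local fundamental group of the complement of a toroidal boundary is the lattice of the cone. Thus $W\to Y'$ is locally the toric morphism given by a sublattice of finite index. It follows that $W$ is toroidal, with the same cones, and that $\Omega^1_W(\log B_W)$ is pulled back from $Y'$. So $(W,G)$ is a triangular model of $U'$ satisfying $(*)$.

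Since $h_n$ is monic, its roots $a_1,\dots,a_d$ are regular on $W$. Their differences are invertible on $V$.

\smallskip\noindent\emph{Step 2: separating the roots.}
Let $\widetilde U=V\times_{U'}U$. Let $Y\subset W\times\A^1\times\PP^{d-1}$ be the closure of the graph of
\[
\widetilde U\longrightarrow\PP^{d-1},\qquad\bigl[(y-a_1)^{-1}:\dots:(y-a_d)^{-1}\bigr].
\]
The group $G$ acts on $\PP^{d-1}$ by permuting the coordinates. The morphism $Y\to X$ is projective and satisfies (T1).

Let $p\in Y$ lie over $w\in W$. Number the roots so that $p$ is in the first standard chart, and put
\[
u=y-a_1,\qquad \delta_l=a_l-a_1,\qquad z_l=\frac u{u-\delta_l}\qquad(l\ge2).
\]
Then $\OO_{Y,p}$ is a localization of $\OO_{W,w}[u,z_2,\dots,z_d]$. By Lemma~\ref{lem:compare}, the $\delta_l$ are totally ordered by divisibility.

Let $J=\{l:z_l(p)\ne1\}$ and $J'=\{l:z_l(p)=1\}$. For $l\in J$, the function $u/\delta_l=z_l/(z_l-1)$ is regular at $p$, and $u/\delta_l-1$ is a unit. For $l\in J'$, the function $\delta_l/u=(z_l-1)/z_l$ is regular and vanishes at $p$.

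Let $\delta$ be the most divisible element of $\{1\}\cup\{\delta_l:l\in J\}$, and put $v=u/\delta$. If $J'\neq\emptyset$, let $\delta'$ be the least divisible $\delta_l$ with $l\in J'$, and put $v'=\delta'/u$. Both $v$ and $v'$ are regular at $p$. Since $vv'=\delta'/\delta$ vanishes at $p$ and $\delta,\delta'$ are comparable, $\delta'/\delta$ lies in the maximal ideal of $\OO_{W,w}$. We have
\[
z_l=\frac{(\delta/\delta_l)v}{(\delta/\delta_l)v-1}\quad(l\in J),
\qquad
z_l=\frac1{1-(\delta_l/\delta')v'}\quad(l\in J'),
\]
and the denominators are units at $p$. Therefore $\OO_{Y,p}$ is a localization of
\begin{equation}\label{eq:charts}
\OO_{W,w}[v]\qquad\text{or}\qquad\OO_{W,w}[v,v']/(vv'-\delta'/\delta),
\end{equation}
according as $J'$ is empty or not.

Each $y-a_l$ is a unit times $\delta_l$ or a unit times $u=\delta v$. So near $p$ the boundary is the union of $(v=0)$ and the preimage of $B_W$. As $\delta'/\delta$ is a monomial times a unit, both charts in \eqref{eq:charts} are toroidal. The group of monomials at $p$ is generated by $u$ and the monomials at $w$. This proves $(*)$ and (T2).

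\smallskip\noindent\emph{Step 3: ampleness.}
In the charts \eqref{eq:charts}, a basis of $\Omega^1_Y(\log B)$ consists of a basis of $\Omega^1_W(\log B_W)$ together with $dv/v$. The quotient by the pullback of $\Omega^1_W(\log B_W)$ is therefore a line bundle, generated near $p$ by the class of $dy/(y-a_1)$. The class of $dy/(y-a_l)$ is $z_l$ times this generator. Thus the quotient is the pullback of $\OO_{\PP^{d-1}}(1)$, and
\[
A\simeq\bigl(\OO(K_W+B_W)\boxtimes\OO_{\A^1}\boxtimes\OO_{\PP^{d-1}}(1)\bigr)\big|_Y .
\]
This bundle is ample. The same description extends the $G$-stable flag from $W$ to $Y$.

Finally, suppose that $g\in G$ fixes $p$. By induction it fixes the monomials at $w$ up to units. It permutes the functions $y-a_l$, all of which divide $u$ at $p$. Hence it fixes $u$ up to a unit. It therefore acts trivially on the cone at $p$, which completes (T4).
\end{proof}

\section{Residue obstructions with multiplicities}\label{sec:residue}

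In this section $Y$ is any toroidal model of $U$. Condition (T4) is not used.

\begin{theorem}\label{thm:depth}
If $b\in B^a_{F,x}$ and $N_H\cdot a>0$, then $L_H^{c_H(x)}$ divides $b$.
\end{theorem}

\subsection{Three inputs}

We use the following results. In (V) and (P), $E$ is a smooth projective variety of dimension $e$ and $D=\sum D_j$ is a simple normal crossings divisor on it.

\smallskip\noindent\textbf{(V)} \emph{Vanishing} \cite{AMPW}. Let $L$ be a line bundle such that $L-\sum\theta_jD_j$ is ample for some rational numbers $0\le\theta_j<1$. Then $H^j(E,\Omega_E^i(\log D)\otimes L^{-1})=0$ for $i+j<e$.

\smallskip\noindent\textbf{(M)} \emph{Complex powers} \cite[\S5.3]{Igusa}, \cite[Lemma 3.1]{BSZ}. Let $\psi$ be smooth with compact support in a polydisc. Let $\eps_j,\eps'_j$ be real numbers with $\eps_j-\eps_j'\in\Z$, indexed by some of the coordinates. Then
\[
\int\psi\prod_j|y_j|^{2w_j-2}y_j^{\eps_j}\bar y_j^{\eps'_j}\,|dy|^2
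\]
continues meromorphically in the $w_j$. Its poles are simple and lie on the hyperplanes $w_j\in-\max(\eps_j,\eps_j')-\N$. If $\eps_j=\eps_j'=0$, the residue along $w_j=0$ is a positive universal constant times the corresponding integral over $(y_j=0)$. The function $\psi$ may depend holomorphically on the $w_j$.

When $\max(\eps_j,\eps'_j)>0$ for every $j$, the value at $w_j=0$ is the \emph{regularized integral}, written $\Reg\int$. It does not depend on the coordinates or on the smooth norms used to regularize.

\smallskip\noindent\textbf{(P)} \emph{Duality} \cite[Lemma 3.2]{BSZ}. Let $M,M'$ be logarithmic extensions to $E$ of one unitary local system of rank one on $E\setminus D$, with real residues $\eps_j,\eps'_j$. Suppose that for each $j$ exactly one of $\eps_j,\eps_j'$ is positive. Then $(\xi,\eta)\mapsto\Reg\int\xi\wedge\bar\eta$ induces a perfect sesquilinear pairing between $\mathbb H^e(E,\Omega^\bullet_E(\log D)\otimes M)$ and $\mathbb H^e(E,\Omega^\bullet_E(\log D)\otimes M')$.

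\subsection{The residue on a stratum}

Fix an $H$-cone $\sigma=\sigma_Z$ of dimension $c=c_H(x)>0$ with $x\in\pi(Z)$. Fix $\alpha\in\Q^r$ with $-\alpha\in H$, and put
\[
\Omega=\pi^*(F^{-\alpha}\omega),\qquad\eps(v)=\nu(v)-N(v)\cdot\alpha .
\]
The multivalued form $\Omega$ has order $\eps(v)-1$ along the divisor of a primitive vector $v$. If $m\alpha\in\Z^r$, then $\Omega^m$ is a rational section of $A^m$ of order $m\eps(v)$.

The variety $Z$ is toroidal, with boundary $B_Z=Z\setminus Z^\circ$, and the residue map identifies $A|_Z$ with $\OO(K_Z+B_Z)$. Since $\eps$ vanishes on $\sigma$, it descends to the cones of $Z$. For the same reason, $\Omega$ has a residue $\Omega_Z$, defined up to sign. This is a nowhere vanishing top form on $Z^\circ$ with finite monodromy, and its boundary orders are again $\eps(v)-1$.

Let $\Sigma\subset Y$ be the union of the strata whose cones are not faces of $\sigma$. It is closed. We have $\Sigma\cap Z=B_Z$ as schemes, since a sum of radical monomial ideals is radical.

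Call $g\in\OO(\widetilde U)$ \emph{admissible} if, for some $m\geq1$ with $m\alpha\in\Z^r$, the product $g\Omega^m$ is a regular section of $A^m$ which vanishes on $\Sigma$ and not identically on $Z$. Put $\eps'(v)=\eps(v)+\ord_vg$. Then
\begin{equation}\label{eq:signs}
\eps(v)=\eps'(v)=0\quad(v\in\sigma),\qquad\max\bigl(\eps(v),\eps'(v)\bigr)>0\quad(v\notin\sigma).
\end{equation}
For the first assertion, note that the centre of $v\in\sigma$ contains $Z$. If $v\notin\sigma$, its centre lies in $\Sigma$, so $\ord_vg>-m\eps(v)$. When $\eps(v)\le0$, this gives $\eps'(v)>(1-m)\eps(v)\ge0$.

The same inequality holds for $g|_Z$ along each boundary divisor of each toroidal resolution of $Z$. For a test function $\varphi$ on $X$, we may therefore define
\[
R(g,\varphi)=\Reg\int_Z(\varphi\circ\pi)\,\bar g\,|\Omega_Z|^2
\]
on such a resolution. The value does not depend on the resolution: any two have a common refinement, and a regularizing weight pulls back to a regularizing weight.

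\begin{proposition}\label{prop:nonzero}
There are an admissible $g$ and a test function $\varphi$, supported in any prescribed neighbourhood of $x$, with $R(g,\varphi)\ne0$.
\end{proposition}

\begin{proof}
Let $Z'\to Z$ be a toroidal resolution obtained by a normalized blow-up of a monomial ideal \cite{KKMS}. Let $B'_j$ be its boundary components and $\eps_j$ the corresponding values of $\eps$. There is a divisor $\Gamma=\sum\gamma_jB'_j$, with every $\gamma_j>0$, such that $-\Gamma$ is ample over $Z$. For $m_0$ large and divisible, the divisor
\[
C=\sum_j(m_0\eps_j-\gamma_j)B'_j\sim m_0A-\Gamma
\]
is ample. Moreover, its coefficient at $B'_j$ is positive when $\eps_j>0$ and negative when $\eps_j\le0$.

Choose a general point $t$ of the irreducible variety $\pi(Z)$ in the prescribed neighbourhood. Near $t$, the map $Z'\to\pi(Z)$ is smooth, with smooth base, and its boundary has relative normal crossings. Let $(E,D)$ be the fibre over $t$, and let $e=\dim E$.

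Dividing $\Omega_Z$ by a local volume form on $\pi(Z)$ gives a form $\Omega_E$. It generates $\Omega^e_E(\log D)\otimes M$, where $M$ is the logarithmic extension with residues $\eps_j$. In particular $M\simeq A^{-1}|_E$. By (V),
\[
H^j\bigl(E,\Omega_E^i(\log D)\otimes M\bigr)=0\qquad(i+j<e).
\]
So no nonzero differential of the Hodge spectral sequence reaches the global top forms. Hence $[\Omega_E]\ne0$ in $\mathbb H^e(E,\Omega_E^\bullet(\log D)\otimes M)$.

Let $M'=M(lC|_E)$ with $l\gg0$. Its residues are $\eps_j-l(m_0\eps_j-\gamma_j)$, so (P) applies to $M$ and $M'$. By Serre vanishing, $\mathbb H^e(E,\Omega_E^\bullet(\log D)\otimes M')$ is spanned by the classes of the forms $g_E\Omega_E$ with $g_E\in H^0(E,lC)$. Thus some $g_E$ satisfies
\begin{equation}\label{eq:fibre}
\Reg\int_E\bar g_E|\Omega_E|^2\neq0 .
\end{equation}
When $e=0$ this is immediate.

Both $Z'$ and $Y$ are projective over the affine variety $X$. For $l\gg0$, Serre vanishing shows that every $g_E$ extends to some $g_Z\in H^0(Z',lC)$. Put $m=lm_0$. Since $Z$ is normal, $g_Z\Omega_Z^m$ descends to a section of $A^m|_Z$. It vanishes on $B_Z$, because all $\gamma_j$ are positive. The map of ideal sheaves $\mathcal I_\Sigma\to\mathcal I_{B_Z/Z}$ is surjective and $A$ is ample. So, again for $l\gg0$, this section extends to a section $g\Omega^m$ of $\mathcal I_\Sigma\otimes A^m$. The function $g$ is admissible.

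The regularized fibre integral \eqref{eq:fibre} depends continuously on the point of $\pi(Z)$ near $t$. By Fubini's theorem, a nonnegative bump function $\varphi$ at $t$ with sufficiently small support has $R(g,\varphi)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:depth}}

Let $b(s)F^s=P(s)F^{s+a}$ on a neighbourhood of $x$, and apply Proposition~\ref{prop:nonzero} to this neighbourhood. Put $s(w)=-\alpha+w\one$. For $a'\in\N^r$ and a test function $\psi$, set
\[
I_{a'}(w,\psi)=\int_{\widetilde U}\pi^*\bigl(\psi\,F^{a'}|h|^{2w}\bigr)\,\bar g\,|\Omega|^2
=\int_U\psi\,F^{a'}|F|^{2s(w)}\,\overline{\operatorname{Tr}g}\,|\omega|^2 .
\]
Here $\operatorname{Tr}g\in\C[x_1,\dots,x_n,h^{-1}]$. Holomorphic differential operators commute with antiholomorphic functions. For $\operatorname{Re}w\gg0$, integration by parts therefore gives
\begin{equation}\label{eq:parts}
b(s(w))\,I_0(w,\varphi)=I_a\bigl(w,P(s(w))^\dagger\varphi\bigr).
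\end{equation}

We continue both sides by (M), on a smooth toroidal modification $Y'\to Y$. After a barycentric subdivision, we may assume that a cone of $Y'$ lies in $\sigma$ whenever all its rays do.

For the right side of \eqref{eq:parts}, the exponents are $\eps(v)+N(v)\cdot a$ and $\eps'(v)$. If $v\in\sigma$, the first is positive, because $N_H\cdot a>0$. If $v\notin\sigma$, one of them is positive by \eqref{eq:signs}. So the right side is holomorphic at $w=0$.

For $I_0$, only the rays in $\sigma$ produce poles at $w=0$. At most $c$ of their divisors pass through any point. The strata on which $c$ of them meet correspond to the cones $\tau\subseteq\sigma$ of $Y'$ of dimension $c$. The closure of each such stratum is a toroidal resolution of $Z$, and the iterated residue of $\Omega$ on it is $\pm\Omega_Z$. By (M),
\[
\lim_{w\to0}w^cI_0(w,\varphi)=C_0\,R(g,\varphi)\sum_\tau\prod_{v}\frac1{N(v)\cdot\one}.
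\]
Here $C_0>0$, and $v$ runs over the primitive generators of $\tau$. The limit is nonzero.

It follows from \eqref{eq:parts} that $b(-\alpha+w\one)$ vanishes to order at least $c$ at $w=0$. The direction $\one$ is transverse to $H$, and $-\alpha$ is an arbitrary rational point of $H$. Such points are Zariski dense in $H$, so $L_H^c$ divides $b$. \qed

\section{Motivic and topological zeta functions}\label{sec:motivic}

Let $Y$ be a triangular toroidal model and put $S=Y/G$. The morphism $S\to X$ is projective and is an isomorphism over $U$. The boundary of $S$ need not be toroidal, but it becomes so after adding divisors locally.

\subsection{Toric charts on the quotient}

\begin{lemma}\label{lem:quotient}
Let $y$ be a scheme point of $S$. Let $p\in Y$ lie over it, in the stratum $Z^\circ$. There are an \'etale neighbourhood $(V,y')\to(S,y)$ with $\kappa(y')=\kappa(y)$, and a smooth morphism from $V$ to an affine toric variety $\Theta$, with the following properties.
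\begin{enumerate}[label=\textup{(\roman*)}]
\item The fibre over the fixed point of $\Theta$ is the closure of $y'$.
\item Each $f_i$ is a monomial times a unit. So is the quotient of $\omega$ by a generator of the logarithmic top forms.
\item The cone of $\Theta$ is $\sigma_Z\times\R_{\ge0}^e$ for some $e$. On the first factor, $N$ and $\nu$ agree with those of $Y$. On the rays of the second factor, $N=0$ and $\nu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_p$ be the stabilizer of $p$. Let $(R,\mm)$ be the henselization of $\OO_{Y,p}$, and put $\kappa=\kappa(p)$. Then $R^{G_p}$ is the henselization of $\OO_{S,y}$.

The cotangent space of the regular local ring $\OO_{Z,p}$ is a subquotient of $\Omega^1_Y(\log B)\otimes\kappa$. By (T4) and averaging, it is a direct sum of $G_p$-stable lines. On a generator of one of these lines, $G_p$ acts through a cocycle with values in $\kappa^\times$. This lifts to a cocycle $\gamma$ with values in $R^\times$, because $1+\mm$ is uniquely divisible. If $z_0\in\mm$ lifts the generator, then
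\[
z=|G_p|^{-1}\sum_{g\in G_p}\gamma(g)^{-1}g(z_0)
\]
also lifts it, and $g(z)=\gamma(g)z$. We obtain $z_1,\dots,z_e\in R$ which induce parameters of $\OO_{Z,p}$ and each generate a $G_p$-stable ideal.

Add the divisors $(z_i=0)$ to the boundary, and let $P$ be the resulting monoid of monomials. Then $\widehat R\simeq\kappa[\![P]\!]$, and the cone dual to $P$ is $\sigma_Z\times\R^e_{\ge0}$. By (T4), every fractional ideal $(t^m)$ with $m\in P^{\mathrm{gp}}$ is $G_p$-stable. Those which have an invariant generator form a sublattice. It has finite index, as one sees by taking norms. Let $P'$ be its intersection with $P$, and choose the invariant generators multiplicatively.

Filter $\widehat R$ by a linear function that is positive on $P\setminus0$. The associated graded ring is $\bigoplus_{m\in P}\kappa t^m$, and $G_p$ preserves each summand. By averaging, $(\kappa t^m)^{G_p}$ is nonzero exactly when $m\in P'$. It then has dimension one over $\kappa^{G_p}=\kappa(y)$. Hence
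\[
\widehat\OO_{S,y}=\widehat R^{G_p}\simeq\kappa(y)[\![P']\!].
\]

The invariant monomials are defined on an \'etale neighbourhood $(V,y')$ with trivial residue extension. They give a morphism $V\to\Theta=\Spec\C[P']$, which is smooth at $y'$ by the last display. After shrinking $V$, we get (i) and (ii). Since $P'^{\mathrm{gp}}$ has finite index in $P^{\mathrm{gp}}$, a generator of the logarithmic top forms on $V$ pulls back to one for the enlarged boundary of $Y$. This gives (iii).
\end{proof}

\subsection{The denominator}

\begin{theorem}\label{thm:motivic}
There is an integer $l\ge1$ such that
\[
\Zm_{F,x}\prod_H(1-q_H^l)^{c_H(x)}\in\M[T].
\]
Moreover, $\Zt_{F,x}\prod_HL_H^{c_H(x)}$ is a polynomial.
\end{theorem}

\begin{proof}
Compute \eqref{eq:mot} on a log resolution of $S$. For a locally closed subset $Q$ of the fibre $S_x$, let $Z_Q$ be the same expression with the preimage of $Q$ in place of $\rho^{-1}(x)$.

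This series is additive in $Q$. It does not depend on the resolution, by weak factorization \cite{AKMW,AT} and the usual invariance of \eqref{eq:mot} under an admissible blow-up. It can also be computed on any \'etale $S$-scheme into which $Q$ lifts, since the strata over $Q$ and their numerical data do not change. By noetherian induction, it suffices to treat a set $Q$ isomorphic to the fibre over the fixed point in a chart $V\to\Theta$ of Lemma~\ref{lem:quotient}.

Let $\sigma$ be the cone of $\Theta$. The face on which $N$ vanishes corresponds to $U$. It is therefore smooth, and $\nu=1$ on its primitive generators. Choose a smooth projective subdivision of $\sigma$ which leaves this face unchanged, and pull it back to $V$. The preimage of $Q$ is the product of $Q$ with the union of the orbits whose cones meet the interior $\sigma^\circ$. A toric divisor with $(N,\nu)=(0,1)$ may be included in \eqref{eq:mot}, since its factor is $1$. We obtain
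\[
Z_Q=\Lef^{-n}[Q]\,g_\sigma,\qquad
g_\sigma=(\Lef-1)^{\dim\sigma}\sum_{v\in\sigma^\circ}\Lef^{-\nu(v)}T^{N(v)},
\]
where the sum over lattice points is read as a rational function.

We now work in the factorial ring $\Z[\Lef^{\pm1},T]$. The smooth subdivision shows that the reduced denominator of $g_\sigma$ divides a product of binomials $1-q_H^l$, for some $l$. The binomial $1-q_H^l$ is squarefree. It is coprime to $1-\Lef^{-\nu}T^N$ unless $(N,\nu)$ is proportional to $(N_H,\nu_H)$; this includes the case $N=0$.

A face of $\sigma$ which is an $H$-cone is a face of $\sigma_Z$, so it has dimension at most $c_H(x)$. By Lemma~\ref{lem:cone}, each irreducible factor of $1-q_H^l$ occurs at most $c_H(x)$ times in the reduced denominator. Therefore
\[
g_\sigma\prod_H(1-q_H^l)^{c_H(x)}\in\Z[\Lef^{\pm1},T].
\]
This identity maps to $\M[\![T]\!]$ and proves the first assertion.

The order of the topological zeta function along a hyperplane is at most the number of motivic denominators defining that hyperplane \cite[(1.1)]{Tan}. This proves the second assertion.
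\end{proof}

\section{Igusa zeta functions at every prime}\label{sec:padic}

\begin{theorem}\label{thm:padic}
Let $F$ and a toroidal model $(Y,G)$ be defined over a $p$-adic field $K$. For every $\Phi$ and $\chi$ there is $l\ge1$ such that
\[
Z^K_F(\Phi,\chi)\prod_H\bigl(1-q^{-lL_H(s)}\bigr)^{c_H}\in\C[q^{\pm s_1},\dots,q^{\pm s_r}].
\]
\end{theorem}

\begin{proof}
\emph{Step 1: twisting.}
As in the $p$-adic McKay correspondence, we sort the points of $U(K)$ by the class of their fibre in $\widetilde U$. The set $H^1(K,G)$ is finite. For $\theta\in H^1(K,G)$, let $Y^\theta$ and $G^\theta$ be the twisted forms. Then $U(K)$ is the disjoint union of the images of the sets $\widetilde U^\theta(K)$, and the nonempty fibres have $|G^\theta(K)|$ elements.

Each $Y^\theta$ is proper over $X$. It therefore suffices to treat the integral over $\widetilde U^\theta(K)$ against a locally constant function of compact support on $Y^\theta(K)$.

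\smallskip\noindent\emph{Step 2: charts.}
Let $p\in Y^\theta(K)$. Choose a finite Galois extension $K'/K$, with group $\Gamma$, over which the monomials at $p$ are defined. Let $(R,\mm)$ be the henselian local ring of $Y^\theta_{K'}$ at $p$, and let $P$ be its monoid of monomials modulo units.

Let $\mathcal U$ be the group of all monomial fractions times units. Consider the splittings of $\mathcal U\to\mathcal U/(1+\mm)$ which restrict to the identity on $K'^\times$. They form a torsor under the $\Q$-vector space $\operatorname{Hom}(P^{\mathrm{gp}},1+\mm)$. So one of them is $\Gamma$-equivariant. The monomials in its image span a copy of $K'[P]$, which descends to a $K$-form $\Theta$ of $\Spec K'[P]$.

Adding coordinates along the stratum gives an \'etale chart at $p$ with target $\Theta\times\A^e$. On $K$-points it is a local homeomorphism. If the open orbit of $\Theta$ has no $K$-point, a neighbourhood of $p$ contributes nothing. Otherwise we identify that orbit with a $K$-torus $\mathbb T$.

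Up to constants and factors in $1+\mm$, the $f_i$ are characters of $\mathbb T$ defined over $K$, and $\omega$ is such a character times an invariant volume form. On a small enough chart, the factors in $1+\mm$ do not affect the integrand.

\smallskip\noindent\emph{Step 3: standard sets.}
Let $\sigma$ be the cone at $p$. The valuation maps $\mathbb T(K)$, with compact kernel, onto a full lattice $\Lambda$ in the span of $\sigma^\Gamma$. A \emph{standard set} is a subset of the chart which is the product of a ball in $K^e$ with the closure of $\val^{-1}(v_0+\sigma^\Gamma)$, where $v_0\in\Lambda$. Standard sets are compact and open, and they form a basis of neighbourhoods at the points of the stratum in the chart.

Their indicator functions, for all charts, span the test functions on $Y^\theta(K)$. To see this, suppose that a test function vanishes on the strata of codimension greater than $j$. Its restriction to the strata of codimension $j$ is a combination of indicator functions of small balls. Subtracting the corresponding standard sets makes it vanish on those strata as well. Now descend on $j$.

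The integral over a standard set is either zero or a constant times a monomial in the $q^{\pm s_i}$ times
\[
\sum_{v\in\sigma^\Gamma\cap\Lambda}\zeta(v)\,q^{-\nu(v)-N(v)\cdot s},
\]
where $\zeta$ is a character of finite order.

Every face of $\sigma^\Gamma$ is $\tau^\Gamma$ for a $\Gamma$-stable face $\tau$ of $\sigma$. The functions $N$ and $\nu$ are $\Gamma$-invariant, so a ray of $\tau$ and its orbit sum define the same hyperplane. Hence, if $\tau^\Gamma$ is an $H$-cone, so is $\tau$, and $\dim\tau^\Gamma\le c_H$. The Laurent polynomials $1-q^{-lL_H(s)}$ for distinct $H$ are coprime. The theorem now follows from Lemma~\ref{lem:cone}.
\end{proof}

\section{Strong monodromy for towers and their factors}\label{sec:main}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take the model of Theorem~\ref{thm:model}. Every $H$ has $N_H\cdot\one>0$. By Theorem~\ref{thm:depth}, the product $\prod_HL_H^{c_H(x)}$ divides each element of $B_{F,x}$, and $\prod_HL_H^{c_H}$ divides each element of $B_F$. Apply Theorems~\ref{thm:motivic} and~\ref{thm:padic}.
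\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $F=(f,\Delta)$ and $a=(\one,0)$, and take the model of the tower. By Theorem~\ref{thm:depth},
\begin{equation}\label{eq:divides}
\prod_{N_H\cdot a>0}L_H(s,0)^{c_H(x)}\quad\text{divides}\quad b(s,0).
\end{equation}
A log resolution of $F$ is also a log resolution of $f$, with additional divisors on which the order vector of $f$ is zero. Such a resolution still computes $\Zt_{f,x}$. It also computes $\Zm_{f,x}$ once the $\Lef^j-1$ are inverted. So the zeta functions of $f$ are obtained from those of $F$ by putting $\lambda=0$ and $T_{r+1}=1$. The same holds over $K$, with the trivial character on $\Delta$.

Under this substitution, the factors with $N_H\cdot a=0$ in Theorems~\ref{thm:motivic} and~\ref{thm:padic} become invertible constants. The other factors are those of \eqref{eq:divides}. In the $p$-adic case we use \eqref{eq:divides} with $c_H$ in place of $c_H(x)$, which holds because $b\in B_F^a$.
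\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
For $F=(f,\Delta)$, write $N_H=(N'_H,N''_H)$. The preceding proof shows that $k\le\sum c_H(x)$, where the sum is over the hyperplanes $H$ through $(s_0,0)$.

The polynomial $f^m\Delta$ has the same toroidal model as $F$. All rays of an $H$-cone give it the candidate pole $-\nu_H/(mN_H'+N_H'')$. For large $m$, these values are distinct for the finitely many $H$ of positive depth. By Theorem~\ref{thm:depth}, $b_{f^m\Delta,x}(s/m)$ is divisible by
\[
\prod_H\bigl((N'_H+N''_H/m)s+\nu_H\bigr)^{c_H(x)}.
\]
For $H$ through $(s_0,0)$, the corresponding root is $s_0+O(1/m)$.
\end{proof}

\subsection{Two examples}

\begin{example}
Let $f=x_1^2+\dots+x_n^2$ with $n\ge3$. Then $-n/2$ is a pole of $\Zt_{f,0}$. It is less than $-1$, so it does not come from a divisor of the log canonical modification of $f$.

The tower is $h_1=x_1$ and $h_j=x_1^2+\dots+x_j^2$ for $j\geq2$, and $\Delta$ has degree $2n-3$. At each step the difference of the two roots is homogeneous of degree one. By induction, the first chart in \eqref{eq:charts} contains a boundary divisor which induces a multiple of the order of vanishing at the origin. It defines the hyperplane
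\[
2s+(2n-3)\lambda+n=0,
\]
which passes through $(-n/2,0)$. Thus the model of the tower accounts for this pole.
\end{example}

\begin{example}\label{ex:extra}
Let $f=x_2^2-x_1$, so that $\Delta=x_1$. The model has a divisor with weights $(2,1)$, which defines $2s+2\lambda+3=0$. By Theorem~\ref{thm:depth}, every $b$ satisfying \eqref{eq:twisted} at the origin has $b(-3/2,0)=0$. On the other hand, $b_f(s)=s+1$. So the minimal functional equation of $f$ need not extend to $f^s\Delta^\lambda$.
\end{example}

\section{Summary and further questions}\label{sec:summary}

For a tuple of tower type, the depth of a hyperplane bounds the pole order from above and the Bernstein--Sato multiplicity from below. This proves the conjecture with multiplicities for these tuples, in all dimensions and at all primes.

For an arbitrary polynomial, Theorem~\ref{thm:B} falls short of the conjecture. The polynomial $b(s,0)$ is a multiple of $b_{f,x}(s)$, and Example~\ref{ex:extra} shows that it can have more roots. The proof locates the difficulty. The function $g$ in Proposition~\ref{prop:nonzero} may have poles along $(\Delta=0)$. An equation for $f^s$ alone can then acquire boundary terms along this divisor when one integrates by parts. It remains to show that the additional roots are never poles of the zeta functions of $f$.

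We have not treated the $\widehat\mu$-equivariant motivic zeta function. It would also be useful to know which other hypersurface complements have toroidal models. For any such complement, Theorems~\ref{thm:depth} and~\ref{thm:padic} give the $p$-adic conjecture with multiplicities.

\begin{thebibliography}{99}

\bibitem{AdJ} D. Abramovich and A. J. de Jong, \emph{Smoothness, semistability, and toroidal geometry}, J. Algebraic Geom. \textbf{6} (1997), 789--801.

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{AT} D. Abramovich and M. Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory \textbf{13} (2019), 379--424.

\bibitem{AMPW} D. Arapura, K. Matsuki, D. Patel and J. W{\l}odarczyk, \emph{A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem}, Math. Z. \textbf{303} (2023), Paper No. 83.

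\bibitem{BV} D. Bath and W. Veys, \emph{The Strong Monodromy Conjecture for a class of homogeneous polynomials in three variables}, arXiv:2602.20922.

\bibitem{BP} F. Bogomolov and T. Pantev, \emph{Weak Hironaka theorem}, Math. Res. Lett. \textbf{3} (1996), 299--307.

\bibitem{Budur} N. Budur, \emph{Bernstein--Sato ideals and local systems}, Ann. Inst. Fourier \textbf{65} (2015), 549--603.

\bibitem{BSZ} N. Budur, Q. Shi and H. Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem{DY} D. Davis and R. Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem{Denef} J. Denef, \emph{Report on Igusa's local zeta function}, Ast\'erisque \textbf{201--203} (1991), 359--386.

\bibitem{DL92} J. Denef and F. Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

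\bibitem{DL98} J. Denef and F. Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem{DS} J. Denef and P. Sargos, \emph{Poly\`edre de Newton et distribution $f_+^s$. I}, J. Analyse Math. \textbf{53} (1989), 201--218.

\bibitem{Esterov} A. Esterov, \emph{The monodromy conjecture for high-order poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\bibitem{Gyoja} A. Gyoja, \emph{Bernstein--Sato's polynomial for several analytic functions}, J. Math. Kyoto Univ. \textbf{33} (1993), 399--411.

\bibitem{Igusa} J. Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Stud. Adv. Math. 14, 2000.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Loeser88} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

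\bibitem{Loeser90} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques, polyn\^omes de Bernstein, et poly\`edres de Newton}, J. Reine Angew. Math. \textbf{412} (1990), 75--96.

\bibitem{Sabbah} C. Sabbah, \emph{Proximit\'e \'evanescente. II}, Compositio Math. \textbf{64} (1987), 213--241.

\bibitem{Tan} S. Tan, \emph{The Multivariable Strong Monodromy Conjecture for Plane Curves}, arXiv:2608.26087.

\bibitem{Veys} W. Veys, \emph{Introduction to the monodromy conjecture}, arXiv:2403.03343.

\end{thebibliography}

\end{document}
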